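\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Top}{\mathcal{T}\!\mathrm{op}}
\newcommand{\Gra}{\mathrm{Gra}}
\newcommand{\bif}{\mathrm{bif}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[Homotopy model structures and the Dwyer--Kan theorem]{Homotopy model structures on small functors and the Dwyer--Kan theorem}
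\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the homotopy model structure on the category $\sS^{\A}$ of small functors for every combinatorial model category $\A$, simplicial or not. This proves a conjecture of Chorny and White. An accessible functor induces a Quillen pair between these model structures if and only if it preserves weak equivalences, and a Quillen equivalence if and only if it is also a Dwyer--Kan equivalence. Both results follow from theorems about large categories satisfying a solution set condition, which apply as well to the usual categories of topological spaces and to $n$-excisive functors. The existence theorem fails for general simplicial model categories, and its extension to all classes of maps in locally presentable categories is equivalent to Vop\v{e}nka's principle.
\end{abstract}

\maketitle

\section*{Introduction}

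A diagram of simplicial sets on a relative category $(\A,U)$ is called restricted if it sends the maps in $U$ to weak equivalences. When $\A$ is a model category and $U$ is its class of weak equivalences, these are the homotopy functors. W.G.~Dwyer and D.~Kan proved that a map $f$ of small relative categories induces an equivalence between the homotopy theories of restricted diagrams exactly when its simplicial localization $Lf$ is an r-equivalence, \cite[Thm.~2.2]{DK87}. Here a simplicial functor $g\colon\C\to\D$ is an \emph{r-equivalence} if
\begin{itemize}
\item it induces weak equivalences on all mapping complexes, and
\item each object of $\pi_0\D$ is a retract of some $g(c)$.
\end{itemize}
It is a \emph{Dwyer--Kan equivalence} if one can replace ``a retract of'' by ``isomorphic to''.

Model categories are large, so in order to apply this theorem to them one works in the category $\sS^{\A}$ of small functors to simplicial sets. Its projective model structure is due to B.~Chorny and W.G.~Dwyer, \cite{CD}. The homotopy functors should be the fibrant objects of a left Bousfield localization, the \emph{homotopy model structure}. This is a localization of a model category with a proper class of generators at a proper class of maps, and the standard existence theorems do not apply. G.~Biedermann, B.~Chorny and O.~R\"ondigs constructed it for $\A=\sS$, \cite{BCR}. B.~Chorny and D.~White constructed it for simplicial combinatorial model categories in which every object is cofibrant, \cite[Thm.~3.1]{CW}, and conjectured that the cofibrancy assumption can be removed, \cite[\S3.2]{CW}. Both constructions use the Bousfield--Friedlander technique.

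In the absence of the homotopy model structure, Chorny and White proved their version of the Dwyer--Kan theorem for a substitute, the bifibrant-projective model structure. It states that an accessible simplicial functor of simplicial combinatorial model categories, which preserves fibrant and cofibrant objects, induces a Quillen equivalence if and only if it is an r-equivalence on bifibrant objects, \cite[Thm.~5.8]{CW}.

We prove the conjecture, and then prove the Dwyer--Kan theorem for the homotopy model structure itself. By Corollary~\ref{conjecture}, this model structure exists for every combinatorial model category, with or without a simplicial structure. By Theorem~\ref{main}, an accessible functor $f\colon\A\to\B$ induces a Quillen pair $\sS^{\A}\rightleftarrows\sS^{\B}$ if and only if it preserves weak equivalences, and the pair is a Quillen equivalence if and only if $Lf$ is a Dwyer--Kan equivalence. Accessibility cannot be omitted, since it is equivalent to $f^*$ preserving small functors. Corollary~\ref{bifibrant} recovers the theorem of Chorny and White and extends it to all accessible simplicial functors, with no assumption on fibrant or cofibrant objects.

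The model structure on $\A$ plays almost no role. Theorems~\ref{existence} and~\ref{relative} give the model structure for restricted diagrams, and the theorem of Dwyer and Kan in its original form, for every cocomplete relative category satisfying a solution set condition that we call tameness. This includes every accessible class of maps in a locally presentable category. It also includes the usual categories of topological spaces, which are not locally presentable.

It is natural to ask whether such a condition is needed at all. We answer this in two ways. There is a simplicial model category, with all objects cofibrant, for which the homotopy model structure does not exist (Proposition~\ref{counterexample}). For locally presentable categories, the restricted model structure exists for \emph{every} class $U$ if and only if Vop\v{e}nka's principle holds, and in that case the Dwyer--Kan theorem holds for every $U$ as well (Theorem~\ref{vopenka}). We do not know whether all cofibrantly generated model categories are tame.

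Our method is to define the fibrations as the maps that become fibrations on every \emph{countable} relative category mapping to $\A$. There is only a set of such categories up to isomorphism, so the factorizations can be built by Chorny's generalized small object argument, \cite{Chorny}. That there are few enough fibrations follows from a cardinality argument in the style of Bousfield and Smith, \cite{Bousfield,Beke}, in which we shrink the indexing category together with the diagram. The closest general result is the localization theorem of B.~Chorny and J.~Rosick\'y, \cite[Thms.~2.13 and 3.10]{CR}, which takes a cosolution set condition on the trivial cofibrations as a hypothesis. Chorny and White suggested that this theory should be relevant to their conjecture. We do not use it, but our reduction to countable categories supplies a condition of exactly this kind.

Section~\ref{prelim} fixes the terminology, and Section~\ref{tame-section} introduces tameness. The model structures are constructed in Section~\ref{model-section}. Section~\ref{examples} treats topological spaces and the counterexample. The Dwyer--Kan theorem is proved in Section~\ref{DK-section} and applied to Goodwillie calculus in Section~\ref{calculus}. Appendix~\ref{appendix} deals with Vop\v{e}nka's principle.

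\section{Preliminaries}\label{prelim}

We work in a theory of sets and classes with global choice. Categories and functors are simplicial, and an ordinary category is regarded as having discrete mapping complexes. Cocompleteness is meant in the enriched sense. A category is \emph{locally presentable} if it is cocomplete and its underlying ordinary category is locally presentable.

A \emph{model category} is either a simplicial model category or an ordinary model category with the discrete enrichment. It is cocomplete in both cases; in the second, $K\otimes a$ is the coproduct of $\pi_0K$ copies of $a$. We do not require factorizations to be functorial.

\subsection{Small functors}
Put $R^a=\hom(a,-)$. A functor $\A\to\sS$ is \emph{small} if it is a small weighted colimit of representables or, equivalently, a left Kan extension from a small full subcategory. A \emph{cell complex} is a functor built by attaching cells $R^a\otimes\Delta^n$ along $R^a\otimes\partial\Delta^n$. If $\A$ is cocomplete, the category $\sS^{\A}$ of small functors has the following properties.
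\begin{itemize}
\item It is closed under small weighted limits and colimits, computed levelwise, \cite[Cor.~3.9]{DL}.
\item It has the simplicial \emph{projective} model structure, with levelwise weak equivalences and fibrations. The cofibrations are the retracts of relative cell complexes, \cite[Thm.~3.1]{CD}.
\end{itemize}
A cofibration of functors will always mean a projective cofibration.

We call $f\colon\A\to\B$ \emph{small} if $\hom(b,f-)$ is small for all $b\in\B$. This says precisely that $f^*$ preserves small functors. The left adjoint of $f^*$ is then the left Kan extension, denoted $f_!$. A functor from a locally presentable category to $\sS$ is small if and only if it is accessible, cf.\ \cite[\S1]{CW}. Letting $b$ range over a dense set of presentable objects, one sees that the same holds for functors between locally presentable categories.

A statement about small full subcategories $\C\subset\A$ holds \emph{for large $\C$} if it holds for all $\C$ containing some fixed $\C_0$. Any set of such statements holds simultaneously for large $\C$. For example, if $i$ is a cofibration in $\sS^{\A}$, then $i|_{\C}$ is a cofibration for large $\C$, because restriction preserves colimits and $R^a|_{\C}$ is representable when $a\in\C$.

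\subsection{Marked categories}
In order to treat homotopy functors and excisive functors together, we allow cubes as well as arrows. Let $\square^k$ be the poset of subsets of $\{1,\dots,k\}$.

\begin{definition}
A \emph{marking} of $\A$ is a class $U$ of cubes $x\colon\square^k\to\A$, of any dimensions $k\geq1$. If all of them are arrows, $(\A,U)$ is a \emph{relative category}. A functor between marked categories is \emph{marked} if it preserves the markings. A functor $F\colon\A\to\sS$ is \emph{restricted} if $Fx$ is homotopy cartesian for all $x\in U$; for an arrow $x$ this means that $Fx$ is a weak equivalence. A restricted functor with values in Kan complexes is \emph{local}. The \emph{restricted model structure} $\sS^{\A}_U$, if it exists, has the projective cofibrations, and its fibrant objects are the small local functors.
\end{definition}

A subcategory of $\A$ is marked by the cubes of $U$ that lie in it, and we denote this marking by $U$ too.

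Let $\phi_k$ be the map in $\sS^{\square^k}$ whose value at $T$ is the inclusion of the nerve of the poset of nonempty subsets of $T$ into the nerve of the poset of all subsets of $T$. It is a cofibration between finite cell complexes. For a cube $x$ and a levelwise fibrant $F$, the map $\hom(x_!\phi_k,F)$ is the fibration
\[
\holim_{T}Fx(T)\longrightarrow\holim_{T\neq\emptyset}Fx(T),
\]
which is trivial if and only if $Fx$ is homotopy cartesian.

For a \emph{small} marked category $(\C,U)$, the restricted model structure is therefore the left Bousfield localization of the projective one at the set of maps $x_!\phi_k$, $x\in U$. It exists and is left proper, simplicial and combinatorial, \cite[A.3.7.3]{HTT}. A map between restricted diagrams is a weak equivalence in $\sS^{\C}_U$ if and only if it is a levelwise weak equivalence. A marked functor $d$ of small marked categories induces a Quillen pair $d_!\dashv d^*$ of restricted model structures, since $d_!x_!\phi_k=(dx)_!\phi_k$; see \cite[3.3.20]{Hirschhorn}.

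\section{Tame markings}\label{tame-section}

A category is \emph{countable} if it has countably many objects and its mapping complexes have countably many simplices. For a countable $\K$, we write $\A^{\K}$ for the category of functors $\K\to\A$.

\begin{definition}\label{tame}
A marked category $(\A,U)$ is \emph{tame} if $\A$ is cocomplete and the following holds. For every countable marked category $\K$ and every $z\in\A^{\K}$, there is a set of marked functors $\K\to\A$ such that each natural transformation from $z$ to a marked functor factors through a member of this set.
\end{definition}

A marking $U$ of a locally presentable category is \emph{accessible} if, for each $k$, its $k$-cubes span a replete, accessible and accessibly embedded full subcategory of $\A^{\square^k}$.

\begin{proposition}\label{accessible}
A locally presentable category with an accessible marking is tame.
\end{proposition}

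\begin{proof}
The underlying category of $\A^{\K}$ is the category of algebras for the colimit-preserving monad
\[
(z_s)_s\longmapsto\Bigl(\coprod_s\hom(s,t)\otimes z_s\Bigr)_t
\]
on a power of $\A$. Hence it is locally presentable, \cite[2.78]{AR}. Restriction to each marked cube of $\K$ preserves colimits. The marked functors thus form a countable intersection of inverse images of accessible, accessibly embedded subcategories under accessible functors. This intersection is accessible and accessibly embedded, \cite[2.37 and 2.50]{AR}, so its inclusion satisfies the solution set condition, \cite[2.45]{AR}.
\end{proof}

For a model category, let $W$ be the class of weak equivalences. Let $W_n$ consist of $W$ and the strongly homotopy cocartesian $(n+1)$-cubes, that is, those whose $2$-dimensional faces are homotopy pushouts. The restricted functors for $W$ are the homotopy functors. Those for $W_n$ are the $n$-excisive homotopy functors of \cite{Goodwillie}.

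\begin{corollary}\label{combinatorial}
If $\A$ is a combinatorial model category, then $(\A,W)$ and $(\A,W_n)$ are tame.
\end{corollary}

\begin{proof}
The marking $W$ is accessible by \cite[A.2.6.6]{HTT}. Using accessible functorial factorizations, \cite[\S7]{Dugger}, we obtain an accessible functor that assigns to a square the map from the homotopy pushout of its span to its last vertex. The homotopy pushout squares form the inverse image of $W$ under this functor. Intersecting over the faces of a cube, we see that $W_n$ is accessible.
\end{proof}

\section{Homotopy model structure}\label{model-section}

\subsection{Reduction to countable categories}
Let $(\C,U)$ be a small marked category and $w\colon X\to Y$ a map in $\sS^{\C}$. A \emph{countable part} of $w$ consists of a countable subcategory $\K\subset\C$, not necessarily full, and countable subfunctors $X'\subset X|_{\K}$ and $Y'\subset Y|_{\K}$ with $w(X')\subset Y'$. We denote it by $w'\colon X'\to Y'$. Any countable collection of objects of $\C$, simplices of its mapping complexes, and simplices of $X$ and $Y$ generates a countable part. Hence the countable parts form a directed poset, closed under unions of countable chains, whose union is all of $(\C,w)$.

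We will use the following criterion, \cite[Prop.~4.1]{DI}. A \emph{test square} for a map $q$ of Kan complexes is a commutative square from $\partial\Delta^n\to\Delta^n$ to $q$. A \emph{solution} is a diagonal making the upper triangle commute, together with a homotopy relative to $\partial\Delta^n$ for the lower triangle. The map $q$ is a weak equivalence if and only if all its test squares have solutions. Test squares and solutions each involve only finitely many simplices.

\begin{lemma}\label{countable}
If $w$ is a weak equivalence in $\sS^{\C}_U$, then every countable part of $w$ is contained in a countable part $w'$, defined on $\K$ say, which is a weak equivalence in $\sS^{\K}_U$.
\end{lemma}

\begin{proof}
Consider the following countable list of maps $\psi\colon P\to Q$ of finitely presentable diagrams: the horn inclusions, as diagrams on the terminal category, and the pushout products of $\phi_k$ with $\partial\Delta^n\to\Delta^n$, as diagrams on $\square^k$. Given a triple $(\C,U,X)$, let $T_1X$ be obtained from $X$ by attaching $x_!Q$ along $x_!P$ once for every choice of
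\begin{itemize}
\item a map $\psi$ on the list,
\item an object $x$ of $\C$, respectively a marked $k$-cube $x$, and
\item a map $P\to x^*X$.
\end{itemize}
Put $TX=\colim_m T_1^mX$. Each $x_!\psi$ is a trivial cofibration in $\sS^{\C}_U$, and a diagram is local if and only if it is injective with respect to all of them. Thus $X\to TX$ is a fibrant replacement. Consequently $w$ is a weak equivalence in $\sS^{\C}_U$ if and only if $Tw$ is a levelwise weak equivalence.

This construction is functorial in the triple, where a morphism of triples is a marked functor $d\colon\C_1\to\C_2$ together with a map $X_1\to d^*X_2$. It preserves directed colimits of triples. Indeed, the set of choices $(\psi,x,P\to x^*X)$ commutes with such colimits, because $\square^k$ is finite and $P$ is finitely presentable. So do the values
\[
(x_!P)(c)=\int^tP(t)\times\hom(x(t),c)
\]
and $(x_!Q)(c)$. The same description shows that $TX$ is countable if $\C$ and $X$ are.

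Let $w_0$ be a countable part of $w$. The components of $Tw_0$ have only countably many test squares. Each of them acquires a solution in $Tw$. Since $Tw$ is the directed colimit of the maps $Tw'$ over all countable parts $w'$, there is a countable part $w_1\supset w_0$ such that all these squares acquire solutions in $Tw_1$. Iterate to get $w_0\subset w_1\subset\cdots$, and let $w'$ be the union. Then $Tw'=\colim_mTw_m$, so every test square for a component of $Tw'$ has a solution. Hence $Tw'$ is a levelwise weak equivalence.
\end{proof}

\subsection{Construction of the model structure}
In this subsection $(\A,U)$ is a cocomplete marked category.

\begin{definition}
A map $p$ in $\sS^{\A}$ is a \emph{$U$-equivalence} if $p|_{\C}$ is a weak equivalence in $\sS^{\C}_U$ for large $\C$. It is a \emph{$U$-fibration} if $d^*p$ is a fibration in $\sS^{\K}_M$ for every countable marked category $(\K,M)$ and every marked functor $d\colon\K\to\A$. A cofibration which is a $U$-equivalence is called \emph{$U$-trivial}.
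\end{definition}

Choose one countable marked category $(\K,M)$ in each isomorphism class, and a set of generating trivial cofibrations for each $\sS^{\K}_M$. Let $\J$ be the class of maps $d_!e$, where $e$ is one of these generators and $d\colon\K\to\A$ is marked. By adjunction, the $U$-fibrations are the maps with the right lifting property with respect to $\J$. Only a set of pairs $(\K,e)$ occurs, although $d$ ranges over a class.

\begin{lemma}\label{closure}
The $U$-equivalences contain the levelwise weak equivalences, satisfy the 2-out-of-3 property, and are closed under retracts and under pushouts along cofibrations. The $U$-trivial cofibrations contain $\J$. They are closed under coproducts, pushouts, transfinite compositions, and pushout products with cofibrations of simplicial sets.
\end{lemma}

\begin{proof}
If $\C$ contains the image of $d$, then $(d_!e)|_{\C}$ is the left Kan extension of $e$ along the marked functor $\K\to\C$, so it is a trivial cofibration in $\sS^{\C}_U$. Also $d_!e$ is a cofibration, since $d^*$ preserves levelwise trivial fibrations. Thus the maps in $\J$ are $U$-trivial cofibrations.

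Each of the other assertions involves only a set of maps at a time. Restriction preserves colimits and tensors, so for large $\C$ the assertion follows from the corresponding property of the left proper simplicial model category $\sS^{\C}_U$.
\end{proof}

\begin{lemma}\label{trivial-fibration}
A map $p\colon X\to Y$ is both a $U$-fibration and a $U$-equivalence if and only if it is a levelwise trivial fibration.
\end{lemma}

\begin{proof}
The ``if'' direction is clear. For the converse, consider a lifting problem
\[
\alpha\colon\partial\Delta^n\to X(a),\qquad \beta\colon\Delta^n\to Y(a).
\]
Choose $\C$ containing $a$ such that $p|_{\C}$ is a weak equivalence in $\sS^{\C}_U$. By Lemma~\ref{countable}, there is a countable part $p'\colon X'\to Y'$ of $p|_{\C}$, defined on $\K$, which contains $a$, $\alpha$, $\beta$ and is a weak equivalence in $\sS^{\K}_U$. Factor $p'$ in $\sS^{\K}$ as a cofibration $j\colon X'\to Z$ followed by a levelwise trivial fibration $q\colon Z\to Y'$. Then $j$ is a trivial cofibration in $\sS^{\K}_U$.

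The map $p|_{\K}$ is a fibration in $\sS^{\K}_U$, so the inclusion $X'\subset X|_{\K}$ extends along $j$ to a map $h\colon Z\to X|_{\K}$ over $Y|_{\K}$. Since $q$ is a levelwise trivial fibration, there is $\ell\colon\Delta^n\to Z(a)$ extending $j\alpha$ with $q\ell=\beta$. The composite $h\ell$ solves the original problem.
\end{proof}

Tameness enters through the next lemma.

\begin{lemma}\label{solution}
Suppose that $(\A,U)$ is tame. For every $p\colon X\to Y$ in $\sS^{\A}$ there is a set of commutative squares $j'\to p$, with $j'\in\J$, such that every square $j\to p$ with $j\in\J$ factors as $j\to j'\to p$ through one of them.
\end{lemma}

\begin{proof}
It is enough to treat the maps $j=d_!e$ for one fixed $\K$ and one fixed $e\colon P\to Q$. Define $\Phi\colon\A^{\K}\to\sS$ by
\[
\Phi(d)=\hom(P,Xd)\times_{\hom(P,Yd)}\hom(Q,Yd).
\]
The vertices of $\Phi(d)$ are the squares $d_!e\to p$.

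We claim that $\Phi$ is small. For $s\in\K$ and $a\in\A$, the functor $d\mapsto\hom(a,d(s))$ is represented by $\hom(s,-)\otimes a\in\A^{\K}$. As $X$ and $Y$ are small weighted colimits of representables, the functors $d\mapsto X(d(s))$ and $d\mapsto Y(d(s))$ are small. The functor $\Phi$ is obtained from these by small weighted limits. Since $\A^{\K}$ is cocomplete, the claim follows from \cite[Cor.~3.9]{DL}.

Thus $\Phi$ is a left Kan extension from a set of objects $z\in\A^{\K}$. By the coend formula, every vertex $\xi\in\Phi(d)$ is the image of a vertex of some $\Phi(z)$ under some map $z\to d$. If $d$ is marked, this map factors as $z\to d'\to d$, where $d'$ belongs to the set of marked functors given by Definition~\ref{tame} for $z$. So $\xi$ is the image of a vertex $\xi'\in\Phi(d')$, and the pairs $(d',\xi')$ range over a set that depends only on $p$ and $e$. The map $d'\to d$ induces a natural transformation $d_!\to d'_!$, under which $\xi$ is the composite
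\[
d_!e\longrightarrow d'_!e\overset{\xi'}{\longrightarrow}p.\qedhere
\]
\end{proof}

\begin{theorem}\label{existence}
Let $(\A,U)$ be a tame marked category. Then the cofibrations, the $U$-equivalences and the $U$-fibrations form a left proper simplicial model structure on $\sS^{\A}$. Its fibrant objects are the local functors, and it is the left Bousfield localization of the projective model structure at the class of maps $x_!\phi_k$, $x\in U$.
\end{theorem}

\begin{proof}
The category $\sS^{\A}$ is complete and cocomplete. The 2-out-of-3 and retract axioms follow from Lemma~\ref{closure} and the definitions. By Lemma~\ref{trivial-fibration}, the trivial fibrations are the projective ones. This gives one factorization axiom and one lifting axiom.

We obtain the other factorization by the argument of \cite{Chorny}. Choose a regular cardinal $\kappa$ such that the domains $P$ of all the generators $e$ are $\kappa$-presentable in their categories $\sS^{\K}$. Since $d^*$ preserves colimits, the functor of maps out of $d_!P$ preserves $\kappa$-filtered colimits. Given $X\to Y$, put $X_0=X$. Form $X_{\alpha+1}$ from $X_\alpha$ by attaching the maps of $\J$ along all squares in the set provided by Lemma~\ref{solution} for $X_\alpha\to Y$. Take colimits at limit ordinals. The map $X\to X_\kappa$ is a $U$-trivial cofibration by Lemma~\ref{closure}. A square from a map in $\J$ to $X_\kappa\to Y$ factors through some $X_\alpha\to Y$, and then through one of the chosen squares, so it has a lift in $X_{\alpha+1}$. Hence $X_\kappa\to Y$ is a $U$-fibration.

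Let $i$ be a $U$-trivial cofibration and factor it in this way as $i=pj$. Then $p$ is a $U$-fibration and a $U$-equivalence, hence a levelwise trivial fibration. Therefore $i$ is a retract of the relative $\J$-cell complex $j$, and it lifts against all $U$-fibrations. This completes the verification of the axioms. The model structure is left proper and simplicial by Lemma~\ref{closure}.

An object $X$ is fibrant if and only if $d^*X$ is local for every marked $d$ with countable domain. Testing on single objects and single marked cubes, we see that this holds if and only if $X$ is local. Finally, in a simplicial model category the weak equivalences are detected by mapping cofibrant approximations into fibrant objects, \cite[\S9.7]{Hirschhorn}. So the $U$-equivalences are the local equivalences for the stated class of maps.
\end{proof}

Together with Corollary~\ref{combinatorial}, this proves the conjecture of \cite[\S3.2]{CW}.

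\begin{corollary}\label{conjecture}
For every combinatorial model category $\A$, the homotopy model structure $\sS^{\A}_W$ and the $n$-excisive model structures $\sS^{\A}_{W_n}$ exist.
\end{corollary}

\begin{proposition}\label{pair}
A small marked functor $f\colon(\A,U)\to(\B,V)$ of tame marked categories induces a Quillen pair $f_!\colon\sS^{\A}_U\rightleftarrows\sS^{\B}_V:\!f^*$.
\end{proposition}

\begin{proof}
The functor $f^*$ preserves levelwise trivial fibrations. It preserves fibrations because $d^*f^*=(fd)^*$, and $fd$ is marked whenever $d$ is.
\end{proof}

\section{Two examples}\label{examples}

The question of the existence of the homotopy model structure on $\sS^{\Top}$ is raised in \cite{CW} for $\Delta$-generated spaces, and Corollary~\ref{conjecture} answers it. The more common categories of spaces are covered as well. From now on $\Top$ denotes the category of all topological spaces, of $k$-spaces, or of weak Hausdorff $k$-spaces, with Quillen's simplicial model structure.

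\begin{proposition}\label{top}
The marked categories $(\Top,W)$ and $(\Top,W_n)$ are tame.
\end{proposition}

\begin{proof}
Whether a cube belongs to $W$ or to $W_n$ is decided by whether finitely many maps of Kan complexes are weak equivalences. These \emph{test maps} are built from the singular complexes of the cube by forming double mapping cylinders and applying $\Ex^\infty$. Both operations preserve directed colimits and infinite bounds on cardinality.

Let $\mathfrak c=2^{\aleph_0}$. Given $z\in\Top^{\K}$, choose an infinite cardinal $\lambda$ with $\lambda^{\mathfrak c}=\lambda$ that bounds the number of points of $z$. Let $z\to d$ be a map to a marked functor. By a subdiagram of $d$ we mean a family of subspaces (re-topologized as $k$-spaces if necessary) that is closed under the maps $d(s)\times|\Delta^m|\to d(t)$ given by the simplices of $\K$. Since $\K$ is countable, any $\lambda$ points generate a subdiagram with at most $\lambda$ points.

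We construct an increasing chain of subdiagrams $d_\alpha$, for $\alpha<\mathfrak c^+$, each with at most $\lambda$ points. Let $d_0$ be the image of $z$, and take unions at limit ordinals. The singular complexes of $d_\alpha$ have at most $\lambda^{\mathfrak c}=\lambda$ simplices. Hence the test maps of the cubes $d_\alpha x$, for $x$ marked in $\K$, have at most $\lambda$ test squares. Each has a solution in the corresponding test map for $d$. This solution involves finitely many singular simplices, and so at most $\mathfrak c$ points. Let $d_{\alpha+1}$ be generated by $d_\alpha$ and these points.

Let $d'$ be the union of the chain. Each singular simplex of $d'$ lies in some $d_\alpha$, so all test squares for $d'$ have solutions. Thus $d'$ is marked, has at most $\lambda$ points, and factors $z\to d$. There is only a set of such diagrams up to isomorphism.
\end{proof}

Some hypothesis on the model category is nevertheless necessary.

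\begin{proposition}\label{counterexample}
There is a simplicial model category $\A$, with all objects cofibrant, such that the homotopy model structure on $\sS^{\A}$ does not exist.
\end{proposition}

\begin{proof}
Let $\A$ be the linearly ordered class consisting of the ordinals, followed by a barred copy of the ordinals in reverse order:
\[
0<1<\dots<\alpha<\dots\quad\dots<\bar\alpha<\dots<\bar1<\bar0.
\]
Every subset has a supremum and an infimum, so $\A$ is complete and cocomplete. Let all maps be cofibrations. Let the weak equivalences be the identities and the maps between barred objects. Let the fibrations be the identities and the maps with unbarred source.

Every map is a weak equivalence or a fibration, and only identities are both. In a square from a nonidentity weak equivalence to a fibration, the fibration has barred source and is therefore an identity. So the model category axioms hold. The mapping complexes are discrete and lifts are unique, so the model structure is simplicial.

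Suppose that $\sS^{\A}_W$ exists, and let $R^{\bar0}\to Z$ be a trivial cofibration with $Z$ fibrant. Then $Z(\bar\beta)\neq\emptyset$ for all $\beta$. The functor $Z$ is a left Kan extension from a small subcategory $\C$. Taking $\bar\beta$ below all barred objects of $\C$, we find an unbarred $\alpha\in\C$ with $Z(\alpha)\neq\emptyset$. Now $R^{\alpha+1}$ is local, so the map $R^{\bar0}\to R^{\alpha+1}$ extends to $Z$. This is impossible, since $R^{\alpha+1}(\alpha)=\emptyset$.
\end{proof}

\section{Dwyer--Kan theorem for large categories}\label{DK-section}

\subsection{Relative categories}
We use the following model of the simplicial localization. Fix a cofibration of simplicial categories $[1]\to\mathscr I$, bijective on objects, such that the mapping complexes of $\mathscr I$ are weakly contractible. For a small relative category $(\C,U)$, let $\gamma\colon\C\to L\C$ be obtained by attaching a copy of $\mathscr I$ along each arrow of $U$. This is a homotopy pushout, so it is a model of the simplicial localization, \cite[A.3.2.4 and \S A.3.5]{HTT}. The construction is functorial, does not change the objects, commutes with directed unions, and satisfies $\pi_0L\C=(\pi_0\C)[U^{-1}]$. For a large relative category we put $L\A(a,x)=\colim_{\C}L\C(a,x)$.

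We take the small case of the theorem from \cite[Thm.~2.2]{DK87}, in the following form; see also \cite[\S3.3]{Blom}.

\begin{theorem}[Dwyer--Kan]\label{small-DK}
For a small relative category $(\C,U)$, the pair $\gamma_!\dashv\gamma^*$ is a Quillen equivalence between $\sS^{\C}_U$ and the projective model structure on $\sS^{L\C}$.
\end{theorem}

The functor $\gamma^*$ preserves levelwise weak equivalences. So for cofibrant $F$, the unit $F\to\gamma^*\gamma_!F$ is a weak equivalence in $\sS^{\C}_U$ with restricted target.

\begin{lemma}\label{stable}
Let $(\A,U)$ be a tame relative category.
\begin{enumerate}
\item Let $F\to G$ be a $U$-equivalence with $F$ cofibrant and $G$ local. For large $\C$, the diagrams $G|_{\C}$ and $\gamma^*\gamma_!(F|_{\C})$ are connected by levelwise weak equivalences under $F|_{\C}$.
\item Let $a\in\A$. For large $\C$, the map $L\C(a,x)\to L\A(a,x)$ is a weak equivalence for all $x\in\C$. In particular, the mapping complexes of $L\A$ are homotopically small.
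\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $\C$, the diagram $F|_{\C}$ is cofibrant, and its maps to $G|_{\C}$ and to $\gamma^*\gamma_!(F|_{\C})$ are weak equivalences in $\sS^{\C}_U$. Take a trivial cofibration $F|_{\C}\to F'$ in $\sS^{\C}_U$ with $F'$ fibrant. Then $F'$ maps, under $F|_{\C}$, to $G|_{\C}$ and to a projective fibrant replacement of $\gamma^*\gamma_!(F|_{\C})$. These are weak equivalences between restricted diagrams, hence levelwise weak equivalences.

(2) Let $R^a\to G$ be a fibrant replacement. For large $\C$ and any $\C'\supset\C$, consider the maps
\[
R^a|_{\C}\longrightarrow L\C(a,-)\longrightarrow L\C'(a,-)|_{\C}
\]
in $\sS^{\C}_U$. The first is a weak equivalence by Theorem~\ref{small-DK}. By (1) applied to $\C'$, the composite is levelwise equivalent to the weak equivalence $R^a|_{\C}\to G|_{\C}$. So the second map is a weak equivalence between restricted diagrams, hence a levelwise one. Now pass to the colimit over $\C'$.
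\end{proof}

\begin{theorem}\label{relative}
Let $f\colon(\A,U)\to(\B,V)$ be a small marked functor of tame relative categories. The Quillen pair
\[
f_!\colon\sS^{\A}_U\rightleftarrows\sS^{\B}_V:\!f^*
\]
is a Quillen equivalence if and only if $Lf\colon L\A\to L\B$ is an r-equivalence.
\end{theorem}

\begin{proof}
By \cite[1.3.16]{Hovey}, the pair is a Quillen equivalence if and only if the derived unit is a weak equivalence and $f^*$ reflects weak equivalences between fibrant objects. The cellular induction and the retract argument below follow \cite[Thm.~5.8]{CW}; Lemma~\ref{stable} is what makes them available here.

We first show that the derived unit is a weak equivalence if and only if $Lf$ induces weak equivalences on mapping complexes. It suffices to consider the derived unit at a cell complex $F$, with cells $R^{a_i}\otimes\Delta^{n_i}$ say. It is the map $\eta_F\colon F\to f^*G$ adjoint to a fibrant replacement $f_!F\to G$.

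Let $\C$ contain all the $a_i$. Take $\D\subset\B$ large and containing $f(\C)$, and let $g\colon\C\to\D$ be the restriction of $f$. Then $(f_!F)|_{\D}=g_!(F|_{\C})$. Put $H=\gamma_!(F|_{\C})$, and let $\theta\colon H\to(Lg)^*(Lg)_!H$ be the unit. By Lemma~\ref{stable}(1) for $\B$ and the equality $\gamma g=(Lg)\gamma$, the map $\eta_F|_{\C}$ is levelwise equivalent to the composite
\[
F|_{\C}\longrightarrow\gamma^*H\xrightarrow{\ \gamma^*\theta\ }\gamma^*(Lg)^*(Lg)_!H.
\]
The first map is a weak equivalence in $\sS^{\C}_U$, and the second is a map of restricted diagrams. Therefore $\eta_F|_{\C}$ is a weak equivalence in $\sS^{\C}_U$ if and only if $\theta$ is a levelwise weak equivalence.

For $F=R^a$, the components of $\theta$ are the maps $L\C(a,x)\to L\D(fa,fx)$. By Lemma~\ref{stable}(2), it follows that $\eta_{R^a}$ is a $U$-equivalence if and only if $L\A(a,x)\to L\B(fa,fx)$ is a weak equivalence for all $x\in\A$.

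Suppose that this holds for all $a$, and let $F$ be any cell complex. For large $\C$, and then large $\D$, all the maps $L\C(a_i,x)\to L\D(fa_i,fx)$ with $x\in\C$ are weak equivalences. The diagram $H$ is a cell complex with cells $L\C(a_i,-)\otimes\Delta^{n_i}$. The functor $(Lg)^*(Lg)_!$ preserves colimits and tensors, so it takes each cell attachment to a pushout along a levelwise monomorphism. By the gluing lemma and transfinite induction, $\theta$ is a levelwise weak equivalence. Hence $\eta_F$ is a $U$-equivalence, and the first claim is proved.

Next, suppose that every object of $\pi_0L\B$ is a retract of some $fa$. A map $p$ of local functors on $\B$ induces a natural transformation of functors
\[
\pi_0L\B=(\pi_0\B)[V^{-1}]\longrightarrow\Ho(\sS).
\]
If $f^*p$ is a weak equivalence, this transformation is invertible at each $fa$, and hence at each retract of $fa$. So $p$ is a levelwise weak equivalence. This finishes the proof of the ``if'' direction.

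Finally, suppose that the pair is a Quillen equivalence, and let $b\in\B$. There is a cell complex $F$, with cells as above, such that $f_!F$ and $R^b$ are connected by $V$-equivalences. Restrict to a large $\D$ and apply Theorem~\ref{small-DK}. We find that $\gamma_!((f_!F)|_{\D})$ and $L\D(b,-)$ are isomorphic in $\Ho(\sS^{L\D})$. Every vertex of the first diagram comes from a $0$-cell, so we obtain a natural surjection
\[
\coprod_{n_i=0}\pi_0L\D(fa_i,-)\longrightarrow\pi_0L\D(b,-).
\]
On the $i$-th summand it is precomposition with some $s_i\colon b\to fa_i$. A preimage of the identity of $b$ is a retraction for one of the $s_i$. Thus $b$ is a retract of $fa_i$ in $\pi_0L\B$.
\end{proof}

\subsection{Model categories}
Let $\A$ be a model category, marked by $W$. Then $\pi_0L\A=\Ho(\A)$. If $\A$ is simplicial, the natural functors to $L\A$ from the category $\A^{cf}$ of bifibrant objects and from the localization of the underlying ordinary category are Dwyer--Kan equivalences, \cite[4.8]{DK80}. So in either case $L\A$ presents the underlying $\infty$-category of $\A$. This $\infty$-category has small colimits, which are computed by homotopy colimits. Moreover, for a small ordinary category $I$, the localization of $\A^I$ is the $\infty$-category of functors $I\to L\A$. See \cite[\S\S7.7 and 7.9]{Cisinski}, or \cite[\S1.3.4]{HA} for the combinatorial case.

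\begin{theorem}\label{main}
Let $f\colon\A\to\B$ be an accessible functor between combinatorial model categories or, more generally, a small functor between model categories for which $(\A,W)$ and $(\B,W)$ are tame. Then
\[
f_!\colon\sS^{\A}_W\rightleftarrows\sS^{\B}_W:\!f^*
\]
is a Quillen pair if and only if $f$ preserves weak equivalences. In that case the following are equivalent:
\begin{enumerate}
\item the pair is a Quillen equivalence;
\item $Lf$ is an r-equivalence;
\item $Lf$ is a Dwyer--Kan equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ preserves weak equivalences, Proposition~\ref{pair} applies. Conversely, suppose that $f_!$ is left Quillen, and let $u$ be a weak equivalence in $\A$. The map $R^u$ is a $W$-equivalence of cofibrant objects, and therefore so is $f_!R^u=R^{fu}$. By Theorem~\ref{small-DK}, the map $L\D(fu,-)$ is a levelwise weak equivalence for large $\D$. Hence $fu$ is invertible in $\pi_0L\B=\Ho(\B)$, so it is a weak equivalence.

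Conditions (1) and (2) are equivalent by Theorem~\ref{relative}, and (3) implies (2). Assume (2), and regard $Lf$ as a fully faithful functor of $\infty$-categories. We use the results on idempotents in \cite[\S4.4.5]{HTT}. If $b$ is a retract of $fa$ in $\Ho(\B)$, then $b$ is the splitting of a coherent idempotent on $fa$. This idempotent lifts to $L\A$ by full faithfulness. Since $L\A$ has small colimits, the lifted idempotent has a splitting $a'$. Splittings are unique and are preserved by all functors, so $fa'\simeq b$. This proves (3).
\end{proof}

\begin{example}
(a) Let $F\colon\A\to\B$ be a left Quillen equivalence of combinatorial model categories, regarded as ordinary categories, and let $Q$ be an accessible cofibrant replacement functor. Then $FQ$ satisfies (3) by \cite[\S1.3.4]{HA}. Thus $\sS^{\A}_W$ and $\sS^{\B}_W$ are related by a single Quillen equivalence.

(b) For a simplicial combinatorial model category $\A$, the identity functor from its underlying ordinary category to $\A$ satisfies (3). So ordinary and simplicial accessible homotopy functors have Quillen equivalent model categories. For small domain categories, results of this kind are due to T.~Blom, \cite{Blom}.
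\end{example}

\subsection{Comparison with the bifibrant-projective model structure}
For a simplicial combinatorial model category $\A$, let $\sS^{\A}_{\bif}$ denote the model structure of \cite[\S2]{CW}, whose weak equivalences and fibrations are detected on bifibrant objects. The last sentence of the next result contains \cite[Thm.~5.8]{CW}.

\begin{corollary}\label{bifibrant}
Every accessible simplicial functor $f\colon\A\to\B$ of simplicial combinatorial model categories induces a Quillen pair
\[
f_!\colon\sS^{\A}_{\bif}\rightleftarrows\sS^{\B}_W:\!f^*.
\]
It is a Quillen equivalence if and only if the composite $\A^{cf}\to\B\to L\B$ is an r-equivalence, and if and only if this composite is a Dwyer--Kan equivalence. If $f$ preserves bifibrant objects, the same holds with $\sS^{\B}_{\bif}$ in place of $\sS^{\B}_W$, and $\B^{cf}$ in place of $L\B$.
\end{corollary}

\begin{proof}
The fibrations and trivial fibrations of $\sS^{\B}_W$ are in particular levelwise ones, so $f^*$ is right Quillen.

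The enriched small object argument, \cite[\S13.2]{Riehl}, gives accessible simplicial functors $Q$ and $E$ on $\A$, with natural weak equivalences $\mathrm{Id}\leftarrow Q\to E$, such that $Qa\to a$ is a trivial fibration from a cofibrant object and $Ea$ is bifibrant. Weak equivalences of bifibrant objects are simplicial homotopy equivalences, and simplicial functors preserve those. It follows that $fE$ preserves weak equivalences, and that $GE$ is a homotopy functor for each $G\in\sS^{\A}$. It also follows that the maps $G\leftarrow GQ\to GE$ are weak equivalences in $\sS^{\A}_{\bif}$. They are levelwise weak equivalences if $G$ is a homotopy functor.

Since $E^*$ takes weak equivalences of $\sS^{\A}_{\bif}$ to levelwise ones, it induces an inverse to the right derived functor of the identity,
\begin{equation}\label{comparison}
\Ho(\sS^{\A}_W)\longrightarrow\Ho(\sS^{\A}_{\bif});
\end{equation}
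cf.\ \cite[Thm.~3.3]{CW}. The zigzag $f^*G\leftarrow(fQ)^*G\to(fE)^*G$ identifies $\mathbf Rf^*$ with the composite of $\mathbf R(fE)^*\colon\Ho(\sS^{\B}_W)\to\Ho(\sS^{\A}_W)$ and the equivalence \eqref{comparison}. Now apply Theorem~\ref{main} to $fE$. This gives the stated criterion, because $\A^{cf}\to L\A$ is a Dwyer--Kan equivalence and the functors $f$ and $fE$ are naturally weakly equivalent on $\A^{cf}$.

If $f$ preserves bifibrant objects, $f_!$ factors as a composite of left Quillen functors $\sS^{\A}_{\bif}\to\sS^{\B}_{\bif}\to\sS^{\B}_W$. The second is a Quillen equivalence by \eqref{comparison} for $\B$, and $\B^{cf}\to L\B$ is a Dwyer--Kan equivalence. The last assertion follows.
\end{proof}

\section{Invariance of Goodwillie calculus}\label{calculus}

Chorny and White show that a Quillen equivalence of simplicial combinatorial model categories induces a Quillen equivalence between the $n$-excisive localizations of the bifibrant-projective model structures, \cite[Thm.~6.1]{CW}; they do not construct these localizations there. Our $n$-excisive model structures are invariant under all small Dwyer--Kan equivalences.

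\begin{theorem}\label{excisive}
Suppose that each of $\A$ and $\B$ is either a combinatorial model category or $\Top$. Let $f\colon\A\to\B$ be a small functor that preserves weak equivalences, such that $Lf$ is a Dwyer--Kan equivalence. Then for every $n\geq0$ the pair
\[
f_!\colon\sS^{\A}_{W_n}\rightleftarrows\sS^{\B}_{W_n}:\!f^*
\]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
The model structures exist by Theorem~\ref{existence}, Corollary~\ref{combinatorial} and Proposition~\ref{top}. A square is a homotopy pushout exactly when it becomes a pushout in the underlying $\infty$-category. Hence $f$ preserves and reflects strongly homotopy cocartesian cubes, and the pair is a Quillen pair by Proposition~\ref{pair}.

The functor $f$ also induces an equivalence $\Ho(\A^I)\to\Ho(\B^I)$ for $I=\square^{n+1}$. So each strongly homotopy cocartesian cube in $\B$ is connected by levelwise weak equivalences to the image of such a cube in $\A$. Consequently a homotopy functor $G$ on $\B$ is $n$-excisive if and only if $f^*G$ is. The equivalence $\mathbf Rf^*\colon\Ho(\sS^{\B}_W)\to\Ho(\sS^{\A}_W)$ of Theorem~\ref{main} therefore restricts to an equivalence between the full subcategories of $n$-excisive functors. This restriction is the right derived functor of our Quillen pair.
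\end{proof}

\begin{example}
The functor $\Sing\colon\Top\to\sS$ is small, since $\hom(K,\Sing-)$ is represented by $|K|$. It therefore induces Quillen equivalences $\sS^{\Top}\rightleftarrows\sS^{\sS}$ for the homotopy model structures and for all the $n$-excisive model structures.
\end{example}

\appendix

\section{Arbitrary classes of maps}\label{appendix}

Let $\Gra$ be the category of graphs, that is, of sets with a binary relation. Vop\v{e}nka's principle asserts that $\Gra$ has no large discrete full subcategory, \cite[Ch.~6]{AR}. It is known to imply the existence of localizations of left proper combinatorial model categories at arbitrary classes of maps, \cite{CSS,RT,CC}. For presentable $\infty$-categories, the existence of such localizations is equivalent to the \emph{weak} Vop\v{e}nka principle, \cite{CG}. For small functors the full principle is needed.

\begin{theorem}\label{vopenka}
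The following are equivalent.
\begin{enumerate}
\item Vop\v{e}nka's principle holds.
\item Every marking of a locally presentable category is tame.
\item The restricted model structure $\sS^{\A}_U$ exists for every locally presentable category $\A$ and every class $U$ of maps.
\end{enumerate}
When they hold, Theorem~\ref{relative} applies to every accessible marked functor between locally presentable relative categories.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Under Vop\v{e}nka's principle, every full subcategory of a locally presentable category has a small dense subcategory, \cite[Thm.~6.6]{AR}. Apply this to the full subcategory of $z\downarrow\A^{\K}$ spanned by the maps to marked functors. An object of this subcategory either receives a map from the dense subcategory or is initial. So there is a weakly initial set, as Definition~\ref{tame} requires.

(2)$\Rightarrow$(3). This is Theorem~\ref{existence}.

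(3)$\Rightarrow$(1). Suppose that there are graphs $G_\alpha$, indexed by the ordinals, with no maps $G_\alpha\to G_\beta$ for $\alpha\neq\beta$. Let $K_\alpha$ be the complete graph without loops on $\aleph_\alpha$ vertices. Put $\A=\Gra\times\Gra$, with the discrete enrichment, and $x_\alpha=(G_\alpha,K_\alpha)$. Let $U$ consist of the maps $x_\alpha\to1$ to the terminal object.

Assume that $\sS^{\A}_U$ exists, and let $R^1\to Z$ be a trivial cofibration with $Z$ fibrant. Then $Z(x_\alpha)\neq\emptyset$ for all $\alpha$. The functor $Z$ is a left Kan extension from a small subcategory $\C$. Choose $\beta$ such that all graphs occurring in $\C$ have fewer than $\aleph_\beta$ vertices. Since $Z(x_\beta)\neq\emptyset$, there is an object $y=(y_1,y_2)$ of $\C$ with $Z(y)\neq\emptyset$ and a map $y\to x_\beta$.

Consider the set of objects
\[
P=\{x_\alpha\mid\alpha<\beta\}\cup\{(\emptyset,K_\beta)\}.
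\]
Let $F(a)$ be a point if some member of $P$ maps to $a$, and empty otherwise. The functor $F$ preserves $\lambda$-filtered colimits as soon as all members of $P$ are $\lambda$-presentable, so it is small. It is local, because $(\emptyset,K_\beta)$ maps to $x_\alpha$ for all $\alpha\geq\beta$. Hence the map $R^1\to F$ extends to $Z$, and some member of $P$ maps to $y$.

If this member is $x_\alpha$ with $\alpha<\beta$, we obtain a map $G_\alpha\to G_\beta$, which is impossible. Otherwise we have maps $K_\beta\to y_2\to K_\beta$. Their composite is injective, since $K_\beta$ is complete and has no loops. This contradicts the choice of $\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{Beke} T.~Beke, Sheafifiable homotopy model categories, \emph{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 447--475.

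\bibitem{BCR} G.~Biedermann, B.~Chorny and O.~R\"ondigs, Calculus of functors and model categories, \emph{Adv. Math.} 214 (2007), 92--115.

\bibitem{Blom} T.~Blom, Replacing functors with enriched ones, arXiv:2210.11320.

\bibitem{Bousfield} A.K.~Bousfield, The localization of spaces with respect to homology, \emph{Topology} 14 (1975), 133--150.

\bibitem{CC} C.~Casacuberta and B.~Chorny, The orthogonal subcategory problem in homotopy theory, arXiv:math/0502329.

\bibitem{CG} C.~Casacuberta and J.J.~Guti\'errez, Homotopy reflectivity is equivalent to the weak Vop\v{e}nka principle, arXiv:2410.21244.

\bibitem{CSS} C.~Casacuberta, D.~Scevenels and J.H.~Smith, Implications of large-cardinal principles in homotopical localization, \emph{Adv. Math.} 197 (2005), 120--139.

\bibitem{Chorny} B.~Chorny, A generalization of Quillen's small object argument, \emph{J. Pure Appl. Algebra} 204 (2006), 568--583.

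\bibitem{CD} B.~Chorny and W.G.~Dwyer, Homotopy theory of small diagrams over large categories, \emph{Forum Math.} 21 (2009), 167--179.

\bibitem{CR} B.~Chorny and J.~Rosick\'y, Class-combinatorial model categories, \emph{Homology Homotopy Appl.} 14 (2012), 263--280.

\bibitem{CW} B.~Chorny and D.~White, A variant of a Dwyer--Kan theorem for model categories, \emph{Algebr. Geom. Topol.} 24 (2024), 2185--2208. Our references follow the May 2018 version, arXiv:1805.05378.

\bibitem{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Stud. Adv. Math. 180, Cambridge Univ. Press, 2019.

\bibitem{DL} B.J.~Day and S.~Lack, Limits of small functors, \emph{J. Pure Appl. Algebra} 210 (2007), 651--663.

\bibitem{Dugger} D.~Dugger, Combinatorial model categories have presentations, \emph{Adv. Math.} 164 (2001), 177--201.

\bibitem{DI} D.~Dugger and D.C.~Isaksen, Weak equivalences of simplicial presheaves, \emph{Contemp. Math.} 346 (2004), 97--113.

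\bibitem{DK80} W.G.~Dwyer and D.M.~Kan, Function complexes in homotopical algebra, \emph{Topology} 19 (1980), 427--440.

\bibitem{DK87} W.G.~Dwyer and D.M.~Kan, Equivalences between homotopy theories of diagrams, in \emph{Algebraic topology and algebraic $K$-theory}, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 180--205.

\bibitem{Goodwillie} T.G.~Goodwillie, Calculus III: Taylor series, \emph{Geom. Topol.} 7 (2003), 645--711.

\bibitem{Hirschhorn} P.S.~Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{Riehl} E.~Riehl, \emph{Categorical homotopy theory}, New Math. Monogr. 24, Cambridge Univ. Press, 2014.

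\bibitem{RT} J.~Rosick\'y and W.~Tholen, Left-determined model categories and universal homotopy theories, \emph{Trans. Amer. Math. Soc.} 355 (2003), 3611--3623.

\end{thebibliography}

\end{document}
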